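\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,hyperref}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\length}{length}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\title{On threefolds with a canonical pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

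\begin{document}

\begin{abstract}
Let $X$ be a canonical threefold with $p_g\gg0$ whose canonical image is a curve. We prove the sharp inequality $K^3\geq 2p_g-4$ when $X$ is Gorenstein or has isolated singularities, and we classify the cases of equality: they are complete intersections of two relative sextics in a toric $5$-fold.

For arbitrary canonical singularities the inequality is false. We construct examples with unbounded $p_g$ and $48K^3=95p_g-284$, and we show that $K^3\geq\frac32p_g-5$ holds whenever $p_g\geq10$.
\end{abstract}

\maketitle

\section*{Introduction}

We work over $\CC$. A \emph{canonical threefold} is a projective threefold $X$ with canonical singularities and $K_X$ ample. Every threefold of general type is birational to exactly one of them, and $K_X^3$ is its volume. The basic relation between the volume and the geometric genus is the Noether inequality
$$K_X^3\geq \frac43p_g(X)-\frac{10}3,$$
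proved by J.~Chen, M.~Chen and Jiang and completed by M.~Chen, Hu and Jiang (see \cite{ccj}, \cite{chj}). It is sharp by \cite{kob}, and the threefolds on this line are studied in \cite{cp}, \cite{hz2}, \cite{chpz}.

Here we consider the threefolds whose canonical image is a curve. The Stein factorization of the canonical map is then a pencil of surfaces of general type, the \emph{canonical pencil}. A surface of general type is called an \emph{$(m,n)$-surface} if its canonical model has $K^2=m$ and $p_g=n$.

In dimension two a canonical pencil forces an inequality much stronger than Noether's. Answering a question of Reid, Xiao \cite{xiao} proved the sharp bound $K^2\geq4p_g-6$ for free canonical pencils of genus $2$, and Pignatelli \cite{pig} classified, for $p_g\gg0$, the surfaces with a canonical pencil on this line and on the next two. In dimension three the following is known.

\begin{teo}[{\bf M.~Chen} {\cite[Theorem~4.1]{ch1}}]\label{chen}
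A Gorenstein minimal threefold of general type with a canonical pencil satisfies $K^3\geq2p_g-4$, unless the pencil consists of $(1,2)$-surfaces.
\end{teo}

Without the Gorenstein assumption, and with the same exception, one has $K^3\geq 2p_g-6$ (\cite[Section~4]{ccj}). The pencils of $(1,2)$-surfaces are the hardest case in the proof of the Noether inequality, and the known bounds for them are weaker. For smooth canonical threefolds M.~Chen \cite{ch2} obtained the asymptotic slope $\frac95$. For Gorenstein ones Catanese, M.~Chen and D.-Q.~Zhang \cite[Theorem~4.1]{ccz} proved $K^3\geq\frac75p_g-2$. In general, Hu and T.~Zhang \cite{hz2} proved $K^3\geq\frac43p_g-\frac83$ for $p_g\geq11$, which has the slope of the Noether line.

This leaves open whether the exception in Theorem~\ref{chen} really occurs for large $p_g$. We show that the answer depends on the singularities. Our first result is a three-dimensional version of Xiao's inequality.

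\begin{teo}\label{main}
Let $X$ be a canonical threefold with a canonical pencil and $p_g\gg0$. Assume that $X$ is Gorenstein or that its singularities are isolated. Then
$$K_X^3\geq 2p_g-4.$$

Equality holds if and only if $X$ is as follows. There are integers $k_1,k_2\geq3$ with $k_1+k_2=p_g+1$ such that, setting
$$V:=\hol_{\PP^1}(k_1+k_2)x\oplus\bigoplus_{i=1,2}\bigl(\hol_{\PP^1}(2k_i)y_i\oplus\hol_{\PP^1}(3k_i)z_i\bigr)$$
with $\deg x=1$, $\deg y_i=2$, $\deg z_i=3$, the threefold $X$ is the complete intersection in $\Proj(\Sym V)$ defined by a map
$$\hol_{\PP^1}(6k_1)\oplus\hol_{\PP^1}(6k_2)\rightarrow(\Sym V)_6,$$
and it meets neither $\{x=y_1=y_2=0\}$ nor $\{x=z_1=z_2=0\}$.

These threefolds are Gorenstein. They exist for every $p_g\geq5$, and there are smooth ones for every odd $p_g\geq 5$.
\end{teo}

Here $p_g\gg0$ means that $p_g$ exceeds an absolute constant, which we do not compute. The theorem applies in particular to all terminal threefolds with ample canonical class, of any index. The assumption on the singularities cannot be dropped, even at the price of changing the constant $-4$.

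\begin{teo}\label{counter}
For every $p_g\geq8$ divisible by $4$ there is a canonical threefold with a canonical pencil of $(1,2)$-surfaces and
$$K^3=\frac{95p_g-284}{48}=2p_g-6-\frac{p_g-4}{48}.$$
\end{teo}

Still, the slope of a threefold with a canonical pencil stays away from that of the Noether line.

\begin{teo}\label{general}
Every canonical threefold with a canonical pencil and $p_g\geq10$ satisfies $K^3\geq\frac32p_g-5$.
\end{teo}

So, for arbitrary canonical singularities, the optimal slope lies between $\frac32$ and $\frac{95}{48}$. We do not determine it.

\medskip

The main step of the proof concerns pencils $f\colon X\rightarrow B$ of $(1,2)$-surfaces. Their degenerate fibres are not classified, and we avoid describing them. We use only the equation $z^2=P(x_0,x_1,y)$ of the generic fibre, where $P$ is a quintic in $y$ and $x_1=0$ is the curve cut by the fixed part of $|K_X|$. The discriminant of $P$ is a binary form of degree $40$. Its first nonzero coefficient at $x_1=0$ is a rational section of a $\QQ$-line bundle on $B$. If the fixed curve is not too singular, this bundle has very negative degree, so the section has many poles.

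We show that each pole contributes a definite amount to $K^3$. To do so we construct pluricanonical forms which vanish to high order along the fibre. Some come from the factors of the discriminant whose roots come together on that fibre. The others are obtained by extending differentials from a family of canonical curves. The outcome is Proposition~\ref{slope}.

\medskip

Section~\ref{examples} contains the constructions and the proof of Theorem~\ref{counter}. In Section~\ref{prelim} we collect what we need on relative canonical algebras and treat the pencils of $(1,1)$-surfaces. In Section~\ref{local} we attach local invariants to a pencil of $(1,2)$-surfaces and bound $K^3$ in terms of them. Section~\ref{disc} studies the discriminant and ends with the proofs of Theorems~\ref{main} and~\ref{general}.

\section{Some threefolds with a canonical pencil}\label{examples}

We denote by $F$ the class of a fibre over $\PP^1$.

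\medskip

\paragraph{\it Pencils of $(1,1)$-surfaces.}

\begin{prop}\label{ci}
A complete intersection $X$ as in Theorem~\ref{main}, with canonical singularities, is a Gorenstein canonical threefold with a canonical pencil, $p_g=k_1+k_2-1$ and $K_X^3=2p_g-4$. Such an $X$ exists if $|k_1-k_2|\leq1$, and it can be chosen smooth if $k_1=k_2$.
\end{prop}

\begin{proof}
$X$ lies in the open set where $\Proj(\Sym V)$ is smooth and $\hol(1)$ is invertible. Since $\deg V=6k_1+6k_2$, adjunction shows that $K_{X/\PP^1}$ is the class $H$ of $\hol(1)$. Hence $H^0(K_X)=H^0(\hol_{\PP^1}(k_1+k_2-2))x$. The class $K_X=H-2F$ is ample because $k_i\geq3$. The variables $x,y_1,y_2$ have no common zero on $X$, so
$$(H-(k_1+k_2)F)(H-k_1F)(H-k_2F)=0.$$
As $H^2F=1$, we get $H^3=2(k_1+k_2)$ and $K_X^3=H^3-6=2p_g-4$.

If $|k_1-k_2|\leq1$, consider the equations
$$z_i^2=y_i^3+h_ix^2y_j^2+g_ix^6,\qquad\{i,j\}=\{1,2\},$$
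where $h_i,g_i$ are general forms on $\PP^1$ of degrees $6k_j-4k_i$ and $6k_j$. By Bertini's theorem $X$ is smooth where $x\neq0$. On $x=0$ it is singular only along the two sections $x=y_i=z_i=0$. There the local equation is $z_i^2=y_i^3+h_ix^2+g_ix^6$. This is of type $cA_2$, or $cD_4$ at the zeroes of $h_i$, hence canonical.

If $k_1=k_2$, take instead $z_i^2=f_i(y_1,y_2)+g_ix^6$, where $f_1,f_2$ are general cubics with constant coefficients. Then the surface $x=0$ is smooth, and so is $X$.
\end{proof}

\paragraph{\it Pencils of $(1,2)$-surfaces of slope less than $2$.}

We start from a hypersurface in one of the toric bundles of \cite{cp} and impose on it some non canonical points. As in \cite{cjl}, a minimal model is then obtained by weighted blow-ups.

Fix $n\geq1$ and set $e:=n+1$. Consider the $\PP(1,1,2,5)$-bundle over $\PP^1$ with weight matrix
$$\begin{pmatrix}t_0&t_1&x_0&x_1&y&z\\1&1&4e&0&6e&15e\\0&0&1&1&2&5\end{pmatrix}.$$
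Let $q,u,w$ be general forms in $t_0,t_1$ of degrees $n$, $8e$ and $24$. Define $Y$ by
\begin{equation}\label{example}
z^2=y^5+x_1^2\,y\,G,\qquad G:=Q^3+q^{24}w\,x_1^6,\qquad Q:=x_0^2-ux_1^2.
\end{equation}

$Y$ misses the singular locus of the bundle, and $K_Y$ has bidegree $(5e-2,1)$. So $H^0(K_Y)$ consists of the forms
\begin{equation}\label{sections}
h_0x_0+h_1x_1,\qquad\deg h_0=n-1,\quad\deg h_1=5n+3.
\end{equation}
Let $H$ be the class of bidegree $(3e,1)$. Since $x_0,x_1,y$ have no common zero on $Y$, we have $(H+eF)(H-3eF)H=0$. Hence $H^3=2e$ and
$$K_Y^3=(H+(2e-2)F)^3=8n+2.$$

\begin{proof}[Proof of Theorem~\ref{counter}]
The singular locus of $Y$ is $\{y=z=x_1G=0\}$. Along $x_1=y=z=0$ the threefold is locally the product of a disc and a $D_6$ point. The curve $G=0$ is smooth where $q\neq0$, because $w$ and $q^{24}w-u^3$ have simple roots. Along that part of the curve $Y$ is locally the product of a disc and an $A_1$ point.

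There remain the $2n$ points $q=Q=y=z=0$, two on each fibre over a zero of $q$. At each of them, in suitable analytic coordinates, $Y$ is the cone
$$z^2=y^5+y(Q^3+t^{24}),$$
which has degree $30$ for the weights $(1,6,8,15)$ of $(t,y,Q,z)$. Let $\pi\colon\widetilde Y\rightarrow Y$ be the blow-up of the $2n$ points with these weights, with exceptional divisors $E_i$. The weights add up to $30$, so
$$K_{\widetilde Y}=\pi^*K_Y-\sum E_i,\qquad E_i^3=\frac{30}{6\cdot8\cdot15}=\frac1{24}.$$
In the chart of the variable $t$ the threefold $\widetilde Y$ has only curves of $A_1$ points. The cone is smooth at the points of $t=0$ other than the vertex. So the remaining singularities along $E_i$ are the three points with nontrivial stabilizer. They are terminal, of types $\frac12(1,1,1)$, $\frac13(1,-1,-1)$ and $\frac18(1,-1,-1)$. Thus $\widetilde Y$ has canonical singularities.

$H^0(K_{\widetilde Y})$ consists of the forms (\ref{sections}) which vanish at the $2n$ points. The two points on a fibre have different values of $x_0/x_1$, so this means that $q$ divides $h_0$ and $h_1$. In particular $h_0=0$. Hence the fibration is a canonical pencil and $p_g=4n+4$.

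The polynomials $q^2x_1^2$, $y$ and $Q$ vanish to order at least $2$ along each $E_i$. Multiplied by forms in $t_0,t_1$ of degrees $8n+6$, $4n$ and $2n-2$ respectively, they give sections of $2K_{\widetilde Y}$ without common zeroes outside $\bigcup E_i$. Since $K_{\widetilde Y}$ is ample on each $E_i$, it is nef. Therefore the volume is
$$K_{\widetilde Y}^3=8n+2-\frac{2n}{24}=\frac{95p_g-284}{48},$$
and the canonical model of $\widetilde Y$ has the required invariants.
\end{proof}

\section{Canonical pencils and their relative canonical algebras}\label{prelim}

From now on $X$ is a smooth projective model of a threefold of general type with a canonical pencil and $p_g\geq3$. We assume that the pencil is a morphism $f\colon X\rightarrow B$, where $B$ has genus $g$. Set
$$\R_m:=f_*\omega_{X/B}^{\otimes m},\qquad\R:=\bigoplus_{m\geq0}\R_m,\qquad Y:=\Proj\R,\qquad K_f^3:=K_{Y/B}^3.$$
We may assume that the map $\pi\colon X\rightarrow Y$ to the relative canonical model is a morphism. We denote by $F$ a general fibre of $Y$, and also the class of a fibre. For $m$ sufficiently divisible, $\deg\R_m=\frac16K_f^3m^3+O(m^2)$.

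The canonical forms of $X$ determine a saturated line subbundle $\LL\subset\R_1$ with $H^0(\LL\otimes\omega_B)=H^0(K_X)$. We set
$$a:=\deg\LL,\qquad b:=\deg(\R_1/\LL).$$

We use the following known facts.
\begin{itemize}
\item[(A)] The bundles $\R_m$ are nef (\cite{fuj}, \cite{kaw}). In particular $K_{Y/B}$ is nef and $b\geq0$.
\item[(B)] The sheaves $R^if_*\omega_X$ are locally free (\cite{kol}).
\item[(C)] If $K_F^2=1$, then $q(F)=0$ and $p_g(F)\in\{1,2\}$. If $p_g(F)=1$, the canonical ring of $F$ is that of a complete intersection of type $(6,6)$ in $\PP(1,2,2,3,3)$, and $|2K_F|$ is a morphism of degree $4$ onto $\PP^2$ (\cite{cat}). If $p_g(F)=2$, it is that of a hypersurface $z^2=y^5+\cdots$ of degree $10$ in $\PP(1,1,2,5)$ (\cite{hor}).
\item[(D)] A terminal projective threefold satisfies $\chi(2K)=\frac12K^3-3\chi(\hol)+l$, where $l\geq0$, and $l=0$ only if it is Gorenstein (\cite{ypg}).
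\end{itemize}

\begin{lem}\label{basic}
We have $K_f^3\geq aK_F^2$ and $\vol(X)\geq K_f^3+6(g-1)K_F^2$. If $g=0$ then $p_g=a-1$, and if $g\geq1$ then $p_g\leq a+2g-2$. If $F$ is a $(1,2)$-surface, then $(g,a,b)$ is one of
$$(0,p_g+1,1),\qquad(0,p_g+1,0),\qquad(1,p_g,0).$$
\end{lem}

\begin{proof}
The first inequality holds because $K_{Y/B}$ is nef and $K_{Y/B}-aF$ is numerically equivalent to an effective divisor. The second is an equality if $g\geq1$, since then $K_Y$ is nef. If $g=0$ it is Siu's inequality $\vol(D_1-D_2)\geq D_1^3-3D_1^2D_2$ (\cite[Section~2.2]{laz}) for the nef divisors $D_1=K_{Y/B}$ and $D_2=2F$. The assertions on $p_g$ follow from $p_g=h^0(\LL\otimes\omega_B)\geq3$.

If $\R_1$ has rank $2$, Riemann--Roch gives $p_g\geq a+b+2g-2$. If $a\leq0$, then $2g-2\leq p_g\leq g$, against $p_g\geq3$. So $a>0$ and $p_g=a+g-1$, whence $0\leq b\leq1-g$.
\end{proof}

The next lemma is of the same kind as those in \cite[Section~3]{ccj}.

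\begin{lem}\label{ample}
If $K_F^2\leq2$ and $p_g\gg0$, then $Y$ is the canonical model of $X$.
\end{lem}

\begin{proof}
If $g\geq1$, the pencil is a morphism on the canonical model, which has rational singularities, and the statement follows.

Let $g=0$. Write $K_{Y/B}\sim aF+Z$ with $Z\geq0$, and $K_{X/B}=K+E$ with $K:=\pi^*K_{Y/B}$ and $E\geq0$. Canonical surfaces with $K^2\leq2$, together with a canonical curve, form a bounded family. So there is an absolute constant $N$ such that $(F,\frac1NZ|_F)$ is klt. Set $D:=4E+\frac1N\pi^*Z$. If $a\geq10N$, the divisor
$$4K_X-2F-D\equiv\Bigl(4-\frac1N\Bigr)K+\Bigl(\frac aN-10\Bigr)F$$
is nef and big. Let $\G:=f_*(\omega_X^{\otimes5}\otimes\J(D))$, where $\J(D)$ is the multiplier ideal. Nadel vanishing \cite[Theorem~9.4.8]{laz} gives $H^1(\G(-2))=0$, so $\G(-1)$ is globally generated.

By the klt condition, $\J(D)\supset\hol_X(-5E)$ near a general fibre. Hence $\G$ has the same rank as $\R_5$, and $|5K_Y-F|$ cuts on $F$ the complete system $|5K_F|$, which is free. The base locus of $|5K_Y-F|$ is then vertical. Since $K_Y$ is relatively ample, $5K_Y-F$ is nef and $K_Y$ is ample.
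\end{proof}

\begin{lem}\label{fibres}
Assume that $Y$ is Gorenstein and $K_F^2=1$. Then every fibre $Y_p$ is integral, and $\R\otimes\CC(p)$ is its canonical ring. This ring is Gorenstein.
\end{lem}

\begin{proof}
$Y_p$ is Cohen--Macaulay and has an ample Cartier divisor of degree $1$, so it is integral. The higher direct images of $\omega_Y^{\otimes m}$ vanish for $m\geq2$ by Kawamata--Viehweg. For $m=1$ they are locally free by (B), and the first one is zero because $q(F)=0$. So base change holds and $H^1(mK_{Y_p})=0$ for $m\geq1$. By duality the same vanishing holds for all $m$. Hence the canonical ring of $Y_p$ is Cohen--Macaulay, and it is Gorenstein because $\omega_{Y_p}=\hol(1)$.
\end{proof}

The inequality in the next proposition is due to Hu and Zhang \cite{hz1}. We give a proof because we need the case of equality. The fibres are computed by restriction to a canonical curve, as in \cite{fpr}.

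\begin{prop}\label{oneone}
If $F$ is a $(1,1)$-surface, then $K_f^3\geq2a$. If equality holds, $g=0$ and $K_Y$ is ample, then $Y$ is a complete intersection as in Theorem~\ref{main}.
\end{prop}

\begin{proof}
By (B) and (C), $\chi(\hol_X)=-a-2(g-1)$. Applying (D) and relative vanishing to a relative minimal model, we find
$$\deg\R_2=\tfrac12K_f^3+3a+l.$$
We may assume that the relative bicanonical map $X\rightarrow\PP(\R_2)$ is a morphism. It has degree $4$. The pull-back $M$ of $\hol(1)$ is nef by (A), and $2\pi^*K_{Y/B}-M$ is effective. Hence $8K_f^3\geq M^3=4\deg\R_2$, that is $K_f^3\geq2a+\frac23l$.

Assume that equality holds, that $g=0$ and that $K_Y$ is ample. Then $l=0$, so the relative minimal model is Gorenstein, and so is $Y$. Moreover $\deg\R_2=4a$.

Let $R$ be the canonical ring of any fibre and let $x$ span $R_1$. By Lemma~\ref{fibres}, $x=0$ is an integral Gorenstein curve of arithmetic genus $2$. A basis $y_1,y_2$ of $R_2/\CC x^2$ gives its canonical pencil, which is free. So $R/(x,y_1,y_2)$ is Artinian and Gorenstein, and by (C) its Hilbert series is $1+2T^3+T^6$. It is therefore generated by two elements $z_1,z_2$ of degree $3$, with two coprime quadratic relations $q_1,q_2$. It follows that $R$ is defined by two sextics, which modulo $x$ have the form $q_i(z_1,z_2)+f_i(y_1,y_2)$. The cubics $f_1,f_2$ are coprime too. Indeed a common zero would be a base point of all odd multiples of the ample Cartier divisor $K_{Y_p}$.

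Thus the sheaves $\Y:=\R_2/\R_1^2$, $\Z:=\R_3/\R_1\R_2$ and
$$\N:=\ker\bigl(\Sym^3\Y\oplus\Sym^2\Z\rightarrow\R_6/\R_1\R_5\bigr)$$
are locally free of rank $2$. The two projections of $\N$ define finite morphisms $\PP(\Y)\rightarrow\PP(\N)$ and $\PP(\Z)\rightarrow\PP(\N)$, which pull $\hol(1)$ back to $\hol(3)$ and $\hol(2)$. Comparing self-intersections and nef cones, we get
$$\Y=\bigoplus\hol(2k_i),\qquad\Z=\bigoplus\hol(3k_i),\qquad\N=\bigoplus\hol(6k_i)$$
for two integers $k_1,k_2$. We have $k_1+k_2=a$ because $\deg\R_2=4a$. We have $k_i\geq3$ because $K_Y$ is ample on the surface $x=0$, which is finite over $\PP(\Y)$.

The surjection $\R_2\rightarrow\Y$ splits because $k_i\leq a$. The algebra $\R$ is locally free of rank $4$ over the subalgebra generated by $\R_1$ and $\R_2$, so the trace splits $\R_3\rightarrow\Z$. This gives a surjection $\Sym V\rightarrow\R$ whose kernel is generated by a copy of $\N$ in degree $6$.
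\end{proof}

\section{Pencils of $(1,2)$-surfaces and their local invariants}\label{local}

In this section and in the next one, up to the final proofs, $F$ is a $(1,2)$-surface. Let $\kk:=\CC(B)$. Choose generators $x_0,x_1,y,z$ of the canonical ring of the generic fibre so that $x_1$ spans $\LL$, and set $x_1=1$, $x_0=x$. After completing powers and rescaling, the generic fibre has equation
$$z^2=P(x,y)=y^5+\sum_{i=2}^5c_i(x)y^{5-i},\qquad c_i\in\kk[x],\quad\deg c_i\leq2i.$$
Set $\Omega:=dx\wedge dy/z$. The forms $x^iy^jz^e\Omega^m$ with $i+2j+5e\leq m$ and $e\in\{0,1\}$ are a basis of $\R_m\otimes\kk$, and $\Omega$ spans $\LL\otimes\kk$. We denote by $y_1,\dots,y_5$ the roots of $P$, by $\Delta\in\kk[x]$ its discriminant, and we set
$$d:=\deg\Delta\leq40,\qquad\kappa:=\max_i\frac{\deg c_i}i\leq2.$$
At $x=\infty$ each root has an expansion $y_i=\gamma_ix^\kappa+\text{lower terms}$, and the $\gamma_i$ are not all zero.

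\begin{lem}\label{types}
We have $\kappa\geq\frac75$, and one of the following holds:
\begin{enumerate}
\item $\kappa=2$;
\item $\kappa\geq\frac32$, and no three of the $\gamma_i$ are equal;
\item $d\in\{28,29\}$.
\end{enumerate}
If $F$ is smooth, then $d\geq36$.
\end{lem}

\begin{proof}
We work in the chart $x_0=1$. There the coefficients of the quintic vanish at $x_1=0$ to the orders $o_i:=2i-\deg c_i$, and the discriminant vanishes to order $40-d$. If $F$ is smooth, so is the branch curve. Then $40-d$ is its ramification over $x_1=0$, which is at most $4$.

Assume that $\epsilon:=2-\kappa=\min o_i/i$ is positive. Since $F$ has Du Val singularities, the branch curve has multiplicity at most $3$ at $x_1=y=0$. So $o_3=1$, or $o_4\leq2$, or $o_5\leq3$. If $\epsilon>\frac12$, the Newton polygon is that of $y^5+x_1^3$. Then $\kappa=\frac75$ and $d=28$.

If $\epsilon\leq\frac12$, the $\gamma_i$ are permuted by multiplication by $e^{2\pi i\epsilon}\neq1$. So three of them coincide only if they are zero and $\epsilon=\frac12$. In that case $o_2=1$, $o_3\geq2$, $o_4\geq3$, and therefore $o_5=3$. The Newton polygon is that of $y^5+x_1y^3+x_1^3$, and $d=29$.
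\end{proof}

Let $\A_m\subset\R_m$ be the saturation of $\Sym^m\R_1$, and let $\Y$ now denote the line bundle $\R_2/\A_2$. For $p\in B$ set
$$\eta_p:=\liminf_{m\rightarrow\infty}\frac2{m^2}\length\,(\A_m/\Sym^m\R_1)_p\ \geq0.$$

\begin{lem}\label{volume}
$K_f^3\geq a+b+\sum_p\eta_p+\frac12\deg\Y$.
\end{lem}

\begin{proof}
Filter $\R_m$ by saturated subsheaves, first by the degree $e$ in $z$ and then by the degree $j$ in $y$. Let $\Z$ be the top graded piece of $\R_5$, a line bundle. Multiplication maps $\A_{m-2j-5e}\otimes\Y^j\otimes\Z^e$ injectively to the graded piece $(e,j)$ of $\R_m$, which has the same rank. For any $H<a+b+\sum\eta_p$ we have $\deg\A_i\geq\frac12Hi^2$ for $i\gg0$. Hence, up to $O(m^2)$,
$$\deg\R_m\geq2\sum_{0\leq j\leq m/2}\Bigl(\frac H2(m-2j)^2+j(m-2j)\deg\Y\Bigr).$$
The right hand side is $\frac16(H+\frac12\deg\Y)m^3+O(m^2)$.
\end{proof}

\paragraph{\it Normalized coordinates.}
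Fix $p\in B$ and a local parameter $t$. Embed $\overline\kk$ in the field of Puiseux series in $t$, with valuation $\nu$ such that $\nu(t)=1$. The valuation $\nu$ of a polynomial is the least valuation of a coefficient. A polynomial is \emph{primitive} if its valuation is $0$. By \emph{conjugation} we mean the action of the Galois group over $\CC((t))$. If a finite set of Puiseux series is stable under conjugation, its mean lies in $\CC((t))$. So any disc containing such a set contains an element of $\kk$.

The stalk $\R_{1,p}$ has a basis $t^{-a_p}\Omega$, $t^{-b_p}(x-\alpha_p)\Omega$ with $\alpha_p\in\kk$. We have $\sum a_p=a$ and $\sum b_p=b$, and we take $\alpha_p=0$ for almost all $p$. The \emph{normalized coordinates} at $p$ are
$$t^{a_p-b_p}(x-\alpha_p),\qquad t^{\tau_p}y,\qquad t^{5\tau_p/2}z,\qquad\text{where }\tau_p:=\frac{4a_p-2b_p}3.$$
In all local arguments we call them again $x,y,z$, and $P,c_i,y_i,\Delta,\Omega$ refer to them. The equation keeps its shape, and now $\Omega,x\Omega$ is a basis of $\R_{1,p}$. The new $y$ and $z$ may involve fractional powers of $t$, while $x$, $\Omega$ and $t^{-\tau_p}y$ are rational. We define
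$$R_p:=\min_i\frac{\nu(c_i)}i,\qquad\ell_p:=-\nu(\text{leading coefficient of }\Delta).$$

Let $J\neq0$ be a symmetric homogeneous polynomial of degree $w$ in the roots $y_i$, and let $D$ be its degree in $x$. Normalizing at $p$ multiplies its leading coefficient by $t^{w\tau_p+D(b_p-a_p)}$. A principal divisor has degree zero, so
\begin{equation}\label{product}
\sum_p\nu(\text{leading coefficient of }J\text{ at }p)=w\,\frac{4a-2b}3-D(a-b).
\end{equation}
We apply this to $\Delta$, which has $w=20$, and to a $c_i$ of degree $\kappa i$:
\begin{equation}\label{sums}
\sum_p\ell_p=\frac{(3d-80)(a-b)-40b}3,\qquad\sum_pR_p\leq\frac{4a-2b}3-\kappa(a-b).
\end{equation}

This already disposes of the Gorenstein case, in which $Y$ is a simple fibration in the sense of \cite{cp}. For $g=0$ the following bound can also be read from their classification.

\begin{prop}\label{gorenstein}
If $Y$ is Gorenstein, then $p_g\leq10$.
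\end{prop}

\begin{proof}
Let $R$ be the canonical ring of $Y_p$. By Lemma~\ref{fibres}, the curves of $|K_{Y_p}|$ are integral of degree $1$, and two of them meet in one reduced point. So $R/(R_1)$ is a one-dimensional Cohen--Macaulay ring which embeds in $\CC[T]$. Its Hilbert series is $(1+T^5)/(1-T^2)$, so it is $\CC[T^2,T^5]$.

Therefore, near $p$, the algebra $\R$ is defined by an equation $z^2=y^5+\sum_{i\geq2}c_iy^{5-i}$ with coefficients in $\hol_{B,p}$, where $x_1$ generates $\LL$. By adjunction the corresponding forms $\Omega,x\Omega$ are a basis of $\R_{1,p}$. So these are the normalized coordinates, up to units and to a translation of $x$ by an element of $\hol_{B,p}$. Hence $R_p\geq0$ for all $p$. Now (\ref{sums}) and $\kappa\geq\frac75$ give $a\leq11b$, and we conclude by Lemma~\ref{basic}.
\end{proof}

\paragraph{\it Weights.}
Let $W\rightarrow B$ be a fibration with $W$ smooth, and let $E$ be a component of multiplicity $\mu$ of the fibre over $p$. Extend the valuation $v:=\frac1\mu\ord_E$ to the algebraic closure of $\CC(W)$, so that it agrees with $\nu$ on $\overline\kk$. Following \cite{mn}, up to a shift, the \emph{weight} along $E$ of a rational relative top form $\omega$ is
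$$\wt(\omega):=\frac{1+\ord_E(dt\wedge\omega)}\mu-1.$$
So $dt\wedge\omega$ is regular along $E$ if and only if $\wt(\omega)>-1$, and $\wt(h\omega)=v(h)+\wt(\omega)$. By the Hurwitz formula the weight does not change under finite extensions of $\CC(W)$. A wedge product of logarithmic differentials has at most a simple pole along any divisor. Hence
\begin{equation}\label{dlog}
\wt(d\log h_1\wedge\dots\wedge d\log h_{\dim W-1})\geq0
\end{equation}
for all algebraic functions $h_i$.

Take now $W=X$. To each component $E$ we attach the numbers
$$s:=v(x),\qquad s^-:=\min(s,0),\qquad s^+:=\max(s,0),$$
$$\chi:=\wt(\Omega)+s^-,\qquad\psi:=\chi+1-\frac1\mu.$$
Thus $\mu\psi$ is the smaller of the orders along $E$ of the two generators of $\R_{1,p}$. In particular $\psi\geq0$ and $\chi>-1$. Since $\mu s\in\ZZ$, we have
\begin{equation}\label{round}
\psi\geq\chi,\qquad\text{and}\qquad\psi\geq\chi+s\ \text{ if }s<1.
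\end{equation}

For a polynomial $h(x)$ of degree at most $m$ set $v_m(h):=v(h)-ms^-$. If $\nu(h)\geq0$, then $v_m(h)\geq0$. If $h\in\kk[x]$, then $h\Omega^m\in\R_{m,p}$ if and only if $m\psi+v_m(h)\geq0$ for all $E$. In particular, if $h\in\kk[x]$ is primitive of degree at most $1$, then $t^{-1}h\Omega\notin\R_{1,p}$, so $\psi+v_1(h)\leq1-\frac1\mu$ for some $E$. In other words
\begin{equation}\label{low}
\chi+v_1(h)\leq0\quad\text{for some }E.
\end{equation}

\begin{lem}\label{eta}
Let $c,\lambda$ be positive rational numbers, and let $N$ and $cN$ be positive integers. Suppose that $U\in\kk[x]$ is primitive of degree at most $cN$ and that $N\psi+v_{cN}(U)\geq N\lambda$ for all $E$. Then $\eta_p\geq(2-c)\lambda$.
\end{lem}

\begin{proof}
Regard $U$ as an element of $\Sym^{cN}\R_{1,p}$, and set $M_j:=U^j\Sym^{m-jcN}\R_{1,p}$ for $0\leq jcN\leq m$. Since $U$ is primitive, $M_{j+1}$ is a direct summand of $M_j$ of corank $cN$. Both $\psi$ and $v_{cN}(U)$ are nonnegative, so
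$$m\psi+jv_{cN}(U)\geq\lambda\min(m,jN).$$
Hence $t^{-\lfloor\lambda\min(m,jN)\rfloor}M_j\subset\A_{m,p}$. Up to $O(m)$, the length of $(\A_m/\Sym^m\R_1)_p$ is then at least $\lambda\int_0^m\min(m,i/c)\,di$. The integral equals $(1-\frac c2)m^2$ if $c\leq1$, and $\frac1{2c}m^2\geq(1-\frac c2)m^2$ if $c\geq1$.
\end{proof}

Next we restrict to a general relative canonical divisor, which is a genus $2$ fibration. This device is also used in \cite{ccj} and \cite{hz2}.

Let $\xi\in\CC$ be general, so that $P(\xi,y)$ has distinct roots. For $j=3,4,5$ let $\rho_j$ be the largest number such that a disc $\{\nu(y-\beta)\geq\rho_j\}$ contains at least $j$ of them. Two triples of roots always meet. So these three discs are unique and nested. The roots add up to zero, so $\rho_5=\min\nu(c_i(\xi))/i=R_p$. Set
$$\Phi_p:=\rho_3+\rho_4+\rho_5.$$
The numbers $R_p,\ell_p,\Phi_p$ vanish for almost all $p$.

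\begin{lem}\label{extension}
$\eta_p\geq-\frac14\Phi_p$ for all $p$, and
$$\deg\Y\geq\frac23(a+b)-\frac12\sum_pR_p.$$
\end{lem}

\begin{proof}
Fix $p$. After blowing up, the normalized coordinate $x$ is a morphism $X\rightarrow\PP^1$. Let $S$ be its fibre over $\xi$, a smooth surface. By (B) and (C) we have $R^1f_*\omega_X=0$, so the residue map $f_*\omega_X(S)\rightarrow f_*\omega_S$ is onto. The form $(x-\xi)\Omega\in\R_{1,p}$ vanishes on $S$. Multiplying by it we obtain the following. If $h_0\,dt\wedge dy/z$ is regular on $S$ over a neighbourhood of $p$, then $h_0$ is the restriction to $S$ of some $h$ with $h\Omega^2\in\R_{2,p}$. This $h$ is a linear combination of $1,x,x^2,y$.

Consider a component of the fibre of $S$ over $p$. Number the roots $y_i$ of $P(\xi,y)$ so that the values $n_i:=v(y-y_i)$ satisfy $n_1\geq\dots\geq n_5$. Then $n_j\leq\rho_j$ for $j\geq3$. By (\ref{dlog}), applied to $y-y_1$,
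$$\wt\Bigl(\frac{dy}z\Bigr)\geq n_1-\frac12\sum n_i\geq-\frac{n_3+n_4+n_5}2\geq-\frac{\Phi_p}2.$$
So we may take $h_0=t^{-k}$ with $k=\lceil-\Phi_p/2\rceil$. Then $h$ does not involve $y$, and $h=t^{-k'}U$ with $U$ primitive and $k'\geq k$. If $k>0$, Lemma~\ref{eta} with $N=2$, $c=1$ gives $\eta_p\geq k/2$. This proves the first statement, which is trivial if $k\leq0$.

Choose $\beta\in t^{\tau_p}\kk$ in the disc which defines $\rho_3$. This is possible because, after division by $t^{\tau_p}$, the roots in that disc form a set stable under conjugation. The disc $\{\nu(y-y_1)\geq n_3\}$ contains three roots, so it contains $\beta$. Hence $v(y-\beta)\geq n_3$ and
$$\wt\Bigl((y-\beta)\frac{dy}z\Bigr)\geq n_1+n_3-\frac12\sum n_i\geq-\frac{n_5}2\geq-\frac{R_p}2.$$
So we may take $h_0=t^{-k-\tau_p}(y-\beta)$ with $k=\lceil-\tau_p-R_p/2\rceil$. Going back to the global coordinates, we see that the rational section $y\Omega^2$ of $\Y$ has order at $p$ at least
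$$2a_p+k\geq\frac23(a_p+b_p)-\frac{R_p}2.$$
Summing over $p$ gives the second statement.
\end{proof}

Lemmas~\ref{volume} and~\ref{extension} give
\begin{equation}\label{fundamental}
K_f^3\geq\frac43(a+b)+\sum_p\Bigl(\eta_p-\frac{R_p}4\Bigr).
\end{equation}

\section{The roots of the discriminant and a slope inequality}\label{disc}

We now convert the poles of the leading coefficient of $\Delta$ into a lower bound for $\eta_p$.

\begin{lem}\label{key}
Assume $d\geq28$. Then, for all $p$,
$$\eta_p\geq\Bigl(4-\frac d{12}\Bigr)\lambda_p,\qquad\text{where }\lambda_p:=\frac{\ell_p}{12}+\frac{R_p}6.$$
\end{lem}

\begin{proof}
We use normalized coordinates. Set $c:=\frac d{12}-2$ and $\lambda:=\lambda_p$. We may assume $\lambda>0$. Let $\alpha_1,\dots,\alpha_d$ be the roots of $\Delta$, repeated according to multiplicity. For a component $E$ of the fibre of $X$ set
$$e_k:=\max\bigl(0,\,v(x-\alpha_k)-s^-\bigr),\qquad M:=\max(s^+,e_1,\dots,e_d).$$

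\emph{Step 1. For every $E$ we have}
\begin{equation}\label{star}
\chi\geq\lambda+M-\frac1{12}\sum_ke_k.
\end{equation}

Number the roots of $P$ so that the values $n_i:=v(y-y_i)$ satisfy $n_1\geq\dots\geq n_5$. By (\ref{dlog}), applied to $x-\alpha$ and $y-y_1$,
$$\wt(\Omega)\geq v(x-\alpha)+n_1-\frac12\sum n_i\geq v(x-\alpha)-\frac{n_3+n_4+n_5}2$$
for every $\alpha\in\overline\kk$. We choose $\alpha\in\{0,\alpha_1,\dots,\alpha_d\}$ with $v(x-\alpha)=M+s^-$.

For $i<j$ we have $v(y_i-y_j)\geq n_j$. We also have
$$v(y_i-y_j)\geq\min_l\frac{v(c_l)}l\geq R_p+2s^-.$$
Using the second estimate for the pair $(4,5)$ and the first for the other pairs, we get
$$v(\Delta)\geq6(n_3+n_4+n_5)+2R_p+4s^-.$$
On the other hand $v(\Delta)\leq-\ell_p+ds^-+\sum e_k$. Putting everything together,
$$\chi\geq\lambda+M-\frac1{12}\sum e_k+\frac{28-d}{12}s^-,$$
and the last term is nonnegative.

\smallskip
\emph{Step 2. It suffices to find rational numbers $w_0,\dots,w_d\geq0$ with sum at most $c$, such that $w_k=w_l$ whenever $\alpha_k,\alpha_l$ are conjugate and}
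\begin{equation}\label{goal}
\psi+w_0s^++\sum_{k\geq1}w_ke_k\geq\lambda\quad\text{for every }E.
\end{equation}

Indeed, let $h_k$ be a primitive multiple of $x-\alpha_k$. Then $v_1(h_k)\geq e_k$, and $v_1(x)=s^+$. For $N$ sufficiently divisible, $U:=x^{Nw_0}\prod h_k^{Nw_k}$ is primitive of degree at most $cN$, and $N\psi+v_{cN}(U)\geq N\lambda$. Up to a constant of valuation $0$, its coefficients lie in $\CC[[t]]$. Truncating them at a high order preserves these properties, so Lemma~\ref{eta} applies.

\smallskip
\emph{Step 3. Clusters.}
Say that $\alpha_k$ and $\alpha_l$ lie in the same \emph{cluster} if
$$\nu(\alpha_k-\alpha_l)>\min(0,\nu(\alpha_k)).$$
This is an equivalence relation. A set of roots is \emph{heavy} if it has more than $12$ elements. If $e_k>0$, then $s^-=\min(0,\nu(\alpha_k))$. It follows that the roots with $e_k>0$ lie in a single cluster. If there are such roots, we say that $E$ \emph{belongs} to that cluster. By (\ref{star}), if $E$ belongs to no heavy cluster, then $\chi\geq\lambda$, and (\ref{goal}) holds for any choice of the $w_k$.

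Suppose that there are at least two heavy clusters. Set $w_k:=\frac1{12}-\frac1{|C|}$ if $\alpha_k$ lies in a heavy cluster $C$, and let the other $w_k$ be zero. Their sum is at most $\frac d{12}-2=c$. Since $M$ is at least the mean of the $e_k$ over any cluster, (\ref{goal}) follows from (\ref{star}).

\smallskip
\emph{Step 4. At most one heavy cluster.}
By (\ref{low}) some $E$ has $\chi\leq0$. So there is exactly one heavy cluster $C$. It is stable under conjugation, so the disc which defines it contains some $\alpha\in\kk$.

Apply (\ref{low}) to a primitive multiple $h\in\kk[x]$ of $x-\alpha$, and call $E_0$ the resulting component. It has $\chi\leq0$, so it belongs to $C$. Along $E_0$ we have then $s^-=\min(0,\nu(\alpha))$ and $v(x-\alpha)>s^-$, whence
$$-s^-<v(x-\alpha)-2s^-=v_1(h)\leq-\chi<1.$$
It follows that $\nu(\alpha)>-1$, that is $\alpha\in\hol_{B,p}$. Replacing $x$ by $x-\alpha$ changes neither $\lambda$ nor the clusters. So we may assume that $C$ is the set of the roots with $\nu(\alpha_k)>0$, and that
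\begin{equation}\label{E0}
0<s<1\quad\text{and}\quad\chi+s\leq0\quad\text{along }E_0.
\end{equation}
A component with $s\leq0$ does not belong to $C$, so we need to check (\ref{goal}) only for $s>0$. For these components $e_k=v(x-\alpha_k)$ on $C$, and $e_k=0$ outside $C$.

Divide the roots with $0<\nu(\alpha_k)<1$ into \emph{subclusters}, according to the leading term of their Puiseux series. If $0<s<1$, the roots with $e_k>s$ lie in a single subcluster. Let $C_1,\dots,C_r$ be the heavy subclusters.

If $r=0$, then for $0<s<1$ we have $\sum e_k\leq ds+12(M-s)$, and (\ref{star}) gives
$$\chi+s\geq\lambda-cs.$$
By (\ref{E0}) this forces $\lambda<c$. Take $w_0:=c$, and let the other $w_k$ be zero. Then (\ref{goal}) follows from (\ref{round}) if $s<1$, and from $\psi\geq0$ if $s\geq1$.

If $r>0$, let $s_i$ be the valuation of the roots in $C_i$. If $s_i=j/l$ in lowest terms, then $C_i$ has exactly $l\geq2$ conjugates. They are all heavy, and their valuations add up to $j\leq l-1$. Therefore
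$$r\geq2,\qquad s_1+\dots+s_r\leq r-1.$$
Set $w_0:=r-2$, $w_k:=\frac1{12}-\frac1{|C_i|}$ on $C_i$, $w_k:=\frac1{12}$ on the rest of $C$, and $w_k:=0$ outside $C$. The sum is $\frac{|C|}{12}-2\leq c$. Let $\bar e_i$ be the mean of the $e_k$ over $C_i$. By (\ref{star}),
$$\chi+w_0s+\sum_{k\geq1}w_ke_k\geq\lambda+M+(r-2)s-\sum_{i=1}^r\bar e_i.$$
If $s<1$, all the $\bar e_i$ are at most $M$, and all but one are at most $s$. So the right hand side is at least $\lambda-s$, and (\ref{goal}) follows from (\ref{round}). If $s\geq1$, then $\bar e_i=s_i$ and $M\geq1$, so the right hand side is at least $\lambda$.
\end{proof}

\begin{prop}\label{slope}
Assume $d\geq28$, and set
$$C_d:=\min\Bigl(\frac53,\frac{50-d}{12}\Bigr),\qquad\sigma_d:=\frac43+C_d\,\frac{3d-80}{40}.$$
Then
$$K_f^3\geq\sigma_d(a-b)+\Bigl(\frac83-C_d\Bigr)b\qquad\text{and}\qquad\vol(X)\geq\sigma_d\,p_g-5.$$
We have $\sigma_d\geq\frac32$ for all $d\geq28$, and $\sigma_d\geq\frac{43}{20}$ for $d\geq36$.
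\end{prop}

\begin{proof}
Set $h:=C_d-\frac16=\min(\frac32,4-\frac d{12})$. By Lemma~\ref{key} and $\eta_p\geq0$ we have $\eta_p\geq h\lambda_p$. The discriminant is weighted homogeneous of degree $20$ in the $c_i$, so $-\ell_p\geq20R_p$. Since $h\leq\frac32$,
$$\eta_p-\frac{R_p}4\geq\frac h{12}\ell_p-\Bigl(\frac14-\frac h6\Bigr)R_p\geq\frac h{12}\ell_p+\Bigl(\frac14-\frac h6\Bigr)\frac{\ell_p}{20}=\frac{3C_d}{40}\ell_p.$$
The first inequality now follows from (\ref{fundamental}) and (\ref{sums}).

We have $\sigma_{28}=\frac32$ and $\sigma_{29}=\frac{13}8$. For $d\geq30$ the function $\sigma_d$ is concave, with $\sigma_{30}=\frac74$, $\sigma_{36}=\frac{43}{20}$ and $\sigma_{40}=\frac{13}6$. This proves the last sentence. Finally, in the three cases of Lemma~\ref{basic} the difference $\vol(X)-\sigma_dp_g$ is at least $-\frac{10}3-C_d$, $\sigma_d-6$ and $0$ respectively. Each of these is at least $-5$.
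\end{proof}

When $d$ is small we replace the discriminant by other symmetric functions of the roots.

\begin{prop}\label{threehalves}
For every canonical pencil of $(1,2)$-surfaces, $\vol(X)\geq\frac32p_g-5$.
\end{prop}

\begin{proof}
We go through the cases of Lemma~\ref{types}. Case (3) is covered by Proposition~\ref{slope}. In the other two we prove $K_f^3\geq\frac32a$, which is enough by Lemma~\ref{basic}.

In case (1), (\ref{sums}) gives $\sum R_p\leq\frac13(4b-2a)$. So (\ref{fundamental}) gives $K_f^3\geq\frac32a+b$.

In case (2), consider the product which appears in Thomae's formula,
$$\theta:=(y_1-y_2)(y_3-y_4)(y_3-y_5)(y_4-y_5),$$
and the $120$ products obtained from it by permuting the roots. Their order of growth at $x=\infty$ is at most $4\kappa$. Since no three of the $\gamma_i$ are equal, this bound is attained by some number $k>0$ of them. Their $k$-th elementary symmetric function $J$ has therefore degree $4k\kappa\geq6k$ in $x$.

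Fix $p$ and set $x=\xi$, with $\xi$ general. For any numbering of the roots, three of them involve at least one factor of $\theta$, and four of them at least two factors. Hence $\nu(\theta)\geq\rho_3+\rho_4+2\rho_5=\Phi_p+R_p$. So $\nu(J)=\nu(J(\xi))\geq k(\Phi_p+R_p)$, and (\ref{product}) yields
$$\sum_p(\Phi_p+R_p)\leq4\,\frac{4a-2b}3-6(a-b)=\frac{10b-2a}3.$$
By Lemma~\ref{extension} and (\ref{fundamental}),
$$K_f^3\geq\frac43(a+b)-\frac14\sum_p(\Phi_p+R_p)\geq\frac{3a+b}2.\qedhere$$
\end{proof}

We return to an arbitrary canonical pencil. If $F$ is not a $(1,2)$-surface, then $K_f^3\geq2a$ by Lemma~\ref{basic} and Proposition~\ref{oneone}. The same two statements give, for such an $F$,
\begin{equation}\label{others}
\vol(X)\geq\begin{cases}2p_g&\text{if }g\geq1,\\K_F^2(p_g-5)&\text{if }g=0\text{ and }K_F^2\geq2,\\2p_g-4&\text{if }g=0\text{ and }F\text{ is a }(1,1)\text{-surface}.\end{cases}
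\end{equation}

\begin{proof}[Proof of Theorem~\ref{general}]
For $p_g\geq10$ each bound in (\ref{others}) is at least $\frac32p_g-5$. The remaining case is Proposition~\ref{threehalves}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $K_F^2\geq3$, then (\ref{others}) gives $K^3>2p_g-4$ for $p_g\geq12$. So we may assume $K_F^2\leq2$. By Lemma~\ref{ample} the given canonical threefold is $Y$.

Let $F$ be a $(1,2)$-surface. By Proposition~\ref{gorenstein}, $Y$ is not Gorenstein. So it has isolated singularities, and $F$ is smooth. Then $d\geq36$ by Lemma~\ref{types}, and Proposition~\ref{slope} gives
$$K_Y^3\geq\frac{43}{20}p_g-5>2p_g-4.$$

Otherwise, by (\ref{others}), we may assume $g=0$. If $K_F^2=2$, then $K_Y^3\geq2(p_g-1)$, because $K_Y$ is ample and $K_Y-(p_g-1)F$ is effective. If $F$ is a $(1,1)$-surface, then $K_Y^3=K_f^3-6\geq2a-6=2p_g-4$, and Proposition~\ref{oneone} describes the case of equality. The converse and the existence statements are in Proposition~\ref{ci}.
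\end{proof}

\begin{remark}
For $(1,2)$-surfaces the proof uses only that $\sigma_d>2$, which holds as soon as $d\geq33$. So, for $p_g\gg0$, a threefold with a canonical pencil and $K^3<2p_g-4$ is not Gorenstein, and its pencil consists of singular $(1,2)$-surfaces with $d\leq32$. The threefolds (\ref{example}) have $d=30$.
\end{remark}

\end{document}
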